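\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\mb}[1]{{\mathbf{#1}}}
\newcommand{\mca}[1]{{\mathcal{#1}}}

\title{Equations of symmetric powers and Hilbert--Samuel multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Let $o$ be a point of multiplicity $e$ on a complex variety $X$ of dimension $d\geq 2$. We prove that the minimal number of equations of the symmetric power $\Sym^{n}X$ at the cycle $n\cdot o$ is $\exp\bigl((d(e\zeta(d))^{1/d}+o(1))\,n^{1-1/d}\bigr)$. This gives the growth of the number of relations among diagonal invariants of symmetric groups and wreath products, in any number of sets of variables.
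\end{abstract}

\section{Introduction}

Let the symmetric group $\mf{S}_{n}$ act diagonally on $\C[\mb{x},\mb{y}]=\C[x_{1},y_{1},\ldots,x_{n},y_{n}]$. The ring of diagonal coinvariants $DR_{n}$ is the space of minimal generators of $\C[\mb{x},\mb{y}]$ as a module over $\C[\mb{x},\mb{y}]^{\mf{S}_{n}}$. Its character was found by Haiman \cite{Hai} and is given combinatorially by the shuffle theorem \cite{CM}. Hikita \cite{Hik} obtained the same combinatorial expression from affine Springer fibers.

The subject of this paper is the invariant ring underneath these results, and the size of its minimal presentation. We allow any number $d\geq 2$ of sets of variables, so that the ring is the coordinate ring of $\Sym^{n}\C^{d}$. It is minimally generated by the $\binom{n+d}{d}-1$ polarized power sums of degree at most $n$. The study of the relations among them goes back to Junker \cite{Jun}. Presentations with infinitely many generators are given in \cite{Dal} and \cite{Vac}. Using a bound of Derksen \cite{Der}, Domokos obtained a finite presentation.

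\begin{thm}[\cite{Dom}, section 3]\label{dom}
In a minimal presentation of $\C[\Sym^{n}\C^{d}]$, the ideal of relations is generated in degrees at most $n(n-1)+2$.
\end{thm}

Minimal systems of relations have been published in small cases. The case $n=3$ is treated for all $d$ in \cite{DP}. For $d=2$ and $n=2,3,4$, there are $1,5,15$ relations (\cite{Dom}, \cite{EGNT}).

The question makes sense for any variety. Let $X$ be a reduced scheme of finite type over $\C$ and let $o\in X$ be a closed point. We embed a neighborhood of the cycle $n\cdot o\in\Sym^{n}X$ as a closed subscheme of a smooth variety of the least possible dimension. Let $T\rightarrow\mca{O}$ be the resulting surjection of local rings. We set
$$\beta_{i}(n)=\dim\Tor^{T}_{i}(\mca{O},\C).$$
Thus $\beta_{1}(n)$ is the minimal number of equations of $\Sym^{n}X$ at $n\cdot o$. For $X=\C^{d}$, it is the number of minimal relations among the polarized power sums. With $\zeta$ the Riemann zeta function, we set
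$$c_{d}=d\,\zeta(d)^{1/d}.$$
Our main theorem says that the growth of $\beta_{1}(n)$ depends only on the dimension and the multiplicity, and that it determines both.

\begin{thm}[Theorem \ref{main}]\label{A}
Suppose that $X$ has dimension $d\geq 2$ and multiplicity $e$ at $o$. Then
$$\lim_{n\rightarrow\infty}\frac{\log\beta_{1}(n)}{n^{1-1/d}}=c_{d}\,e^{1/d}.$$
\end{thm}

We do not assume that $X$ is irreducible, normal or Cohen--Macaulay. For a finite group $\Gamma\subset GL_{d}(\C)$, the variety $\Sym^{n}(\C^{d}/\Gamma)$ is the quotient of $(\C^{d})^{n}$ by $\Gamma\wr\mf{S}_{n}$. The multiplicity of $\C^{d}/\{\pm1\}$ at the origin is $2^{d-1}$, and Kleinian singularities have multiplicity $2$. Hence we have the following.

\begin{cor}
As $n\rightarrow\infty$, the logarithm of the minimal number of relations of the invariant ring is asymptotic to
\begin{enumerate}
\item $c_{d}\,n^{1-1/d}$ for $\mf{S}_{n}$ acting on $d\geq2$ sets of variables,
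\item $c_{d}\,(2n)^{1-1/d}$ for the Weyl group of type $B_{n}$ acting on $d\geq2$ sets of variables,
\item $2\pi\sqrt{n/3}$ for $\Gamma\wr\mf{S}_{n}$ acting on $\C^{2n}$, where $\Gamma\subset SL_{2}(\C)$ is any nontrivial finite group.
\end{enumerate}
\end{cor}

So these rings have polynomially many generators, but the number of relations exceeds every polynomial. The Chow variety of products of $n$ linear forms in $d+1$ variables is isomorphic to $\Sym^{n}\mathbb{P}^{d}$ (\cite{Nee}). Therefore at least $\exp((c_{d}+o(1))n^{1-1/d})$ equations are needed to define it as a scheme.

We deduce Theorem \ref{A} from a statement about ideals. Let $X$ be affine with coordinate ring $R$, and let $\m$ be the ideal of $o$. For an ideal $I\subset R$, let $g_{n}(I)$ be the minimal number of generators at $n\cdot o$ of the ideal $(I^{\otimes n})^{\mf{S}_{n}}$ of $\C[\Sym^{n}X]$. For $X=\C^{2}$, this is the dimension of $(DR_{n}\otimes_{\C[\mb{x},\mb{y}]}I^{\otimes n})^{\mf{S}_{n}}$.

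\begin{thm}[Theorem \ref{ideal}]\label{B}
Suppose that $X$ has dimension $d\geq2$ at $o$. Let $I$ be an $\m$-primary ideal of Hilbert--Samuel multiplicity $e(I)$. Then
$$\lim_{n\rightarrow\infty}\frac{\log g_{n}(I)}{n^{1-1/d}}=c_{d}\,e(I)^{1/d}.$$
\end{thm}

This also gives information on higher syzygies.

\begin{thm}[Theorem \ref{main}]\label{C}
In the situation of Theorem \ref{B},$$\liminf_{n\rightarrow\infty}\frac{\log\beta_{i}(n)}{n^{1-1/d}}\geq c_{d}\,e(I)^{1/d}\qquad\mbox{for all }i\geq\dim R/I.$$
In particular, for $X=\C^{d}$ and $i\geq\binom{m+d-1}{d}$, the left hand side is at least $m\,c_{d}$.
\end{thm}

The method gives only the leading term of the logarithm. For $i\geq2$, we do not prove a matching upper bound.

The number $g_{n}(I)$ is the dimension of a space of differential invariants of hypersurface germs $\{f=0\}$, $f\in I$. We bound it from above by degenerating $R$ to a multigraded ring. For the lower bound, we take a large space of invariants with poles along one divisor, and show that the possible polar parts form an exponentially smaller space. This is done for a power of the maximal ideal of a regular ring. A norm map then carries the invariants to an arbitrary singularity.

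Several of these ideas have antecedents. The description of coinvariants by the action of a current algebra on a symmetric power is used by Feigin and Loktev \cite{FL}. Counting polar parts is the standard algebraic form of the holomorphic Morse inequalities, and our combination of it with a law of large numbers is similar in spirit to Demailly's estimate for jet differentials \cite{Dem}. For smooth plane curves, the invariants are closely related to the coinvariants of vector fields on the line studied by Feigin and Fuchs \cite{FF} and by Dotsenko \cite{Dot}. We do not use the results of these four papers.

The paper is arranged as follows. In section 2, we recall the classical presentation of symmetric powers and identify $g_{n}(I)$ with a number of invariants. Section 3 contains two estimates for numbers of monomials. Theorem \ref{B} is proved in section 4. In section 5, we compare Betti numbers with $g_{n}(I)$ and prove the main theorem.

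\section{Symmetric powers}

\subsection{Notation and preliminaries}

Dimensions of vector spaces and unadorned tensor products are taken over $\C$. Implied constants never depend on $n$ or $N$.

In this section, $R$ is a noetherian commutative $\C$-algebra and $\m$ is an ideal with $R=\C\oplus\m$. For an $R$-module $M$, we write $S^{n}M=(M^{\otimes n})^{\mf{S}_{n}}$. This is a module over $A_{n}=S^{n}R$. For $h\in R$, let $h_{(a)}\in R^{\otimes n}$ be $h$ placed in the $a$-th factor, and set
$$[h]=h_{(1)}+\cdots+h_{(n)}\in A_{n}.$$
Let $\m_{n}$ be the kernel of the map $A_{n}\rightarrow\C$ induced by $R\rightarrow R/\m$.

Let $\Lambda$ be the symmetric algebra of the vector space $\m$. We write $t_{h}\in\Lambda$ for the element corresponding to $h\in\m$, and $\mf{M}$ for the ideal generated by all $t_{h}$. Define $\varepsilon_{k}(h)\in\Lambda$ by $\varepsilon_{0}(h)=1$ and Newton's formula
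\begin{equation}\label{newton}
k\,\varepsilon_{k}(h)=\sum_{j=1}^{k}(-1)^{j-1}\varepsilon_{k-j}(h)\,t_{h^{j}}.
\end{equation}

\begin{lem}[cf. \cite{Vac}, \cite{Dom}]\label{pres}
The homomorphism $\Lambda\rightarrow A_{n}$, $t_{h}\mapsto[h]$, is surjective. Its kernel $J_{n}$ is generated by the elements $\varepsilon_{n+1}(h)$, $h\in\m$. Moreover, $\dim\m_{n}/\m_{n}^{2}\leq\dim\m/\m^{n+1}$.
\end{lem}

\begin{proof}
As a vector space, $A_{n}=\bigoplus_{k\leq n}S^{k}\m$. For $k\leq n$, the product $[h_{1}]\cdots[h_{k}]$ is a nonzero multiple of the symmetrization of $h_{1}\otimes\cdots\otimes h_{k}$, modulo the summands with smaller $k$. Hence the space $\Lambda_{\leq n}$ of polynomials of degree at most $n$ maps isomorphically onto $A_{n}$.

The element $\varepsilon_{k}(h)$ maps to the $k$-th elementary symmetric function of $h_{(1)},\ldots,h_{(n)}$, so $\varepsilon_{n+1}(h)\in J_{n}$. Its top term is $t_{h}^{n+1}/(n+1)!$, and these terms span the forms of degree $n+1$. Thus every element of $\Lambda$ is congruent to an element of $\Lambda_{\leq n}$ modulo the $\varepsilon_{n+1}(h)$. This proves the second assertion. The linear term of $\varepsilon_{n+1}(h)$ is $\pm t_{h^{n+1}}/(n+1)$, and the elements $h^{n+1}$ span $\m^{n+1}$. This proves the third.
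\end{proof}

In particular, $\m_{n}$ is generated by the elements $[h]$, $h\in\m$.

\subsection{Invariants of the group of units}

\begin{dfn}
Let $M$ be a finitely generated $R$-module. We set
$$g_{n}(M)=\dim S^{n}M/\m_{n}S^{n}M.$$
Let $E_{n}(M)$ be the space of functions $\varphi:M\rightarrow\C$ which come from a homogeneous polynomial of degree $n$ on $M/\m^{c}M$ for some $c$, and satisfy
$$\varphi(uf)=\varphi(f)\qquad(u\in1+\m,\ f\in M).$$
\end{dfn}

\begin{lem}\label{dual}
We have $g_{n}(M)=g_{n}(M/\m^{n}M)=\dim E_{n}(M)$. If $M\neq\m M$, then $g_{n}(M)$ is a nondecreasing function of $n$.
\end{lem}

\begin{proof}
Let $h\in\m$. Expanding $\prod_{b}(h_{(a)}-h_{(b)})=0$, we get $h_{(a)}^{n}\in\m_{n}R^{\otimes n}$. The elements $h^{n}$ span $\m^{n}$, so the kernel of $M^{\otimes n}\rightarrow(M/\m^{n}M)^{\otimes n}$ is contained in $\m_{n}M^{\otimes n}$. Taking $\mf{S}_{n}$-invariants gives the first equality.

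For the second, we may assume $\m^{c}M=0$. A linear form $\lambda$ on $S^{n}M$ is the same as the homogeneous polynomial $\varphi(f)=\lambda(f^{\otimes n})$. The derivative of $\varphi$ at $f$ in the direction $hf$ is $\lambda([h]f^{\otimes n})$. Hence $\lambda$ vanishes on $\m_{n}S^{n}M$ if and only if $\varphi$ is invariant under the unipotent group $1+\m/\m^{c}$.

Finally, multiplication by a nonzero element of $E_{1}(M)=(M/\m M)^{\ast}$ embeds $E_{n}(M)$ in $E_{n+1}(M)$.
\end{proof}

By the first equality, $g_{n}(M)$ is unchanged by localization or completion at $\m$.

\begin{lem}\label{slice}
Let $C\subset M$ be a subspace and $f\in C$. Suppose that $C+\m f+\m^{c}M=M$ for every $c$. Then an element of $E_{n}(M)$ which vanishes on $C$ is zero.
\end{lem}

\begin{proof}
Let $\bar{C}$ be the image of $C$ in $M/\m^{c}M$. The action map $(1+\m/\m^{c})\times\bar{C}\rightarrow M/\m^{c}M$ has surjective differential at $(1,f)$. Hence it is dominant.
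\end{proof}

\section{Combinatorics}

We fix $d\geq2$. The estimates of this section are of a standard kind in the theory of partitions (see \cite{Mei}, \cite{Fri}). We include the proofs for the form which we need.

Consider a set of variables, each with a positive real weight. Let $\nu(u)$ be the number of variables of weight at most $u$. We say that the set has {\it density} $a>0$ if $\nu(u)$ is finite for all $u$ and
$$\nu(u)\sim a\,\frac{u^{d-1}}{(d-1)!}\qquad(u\rightarrow\infty).$$
The weight of a monomial is the sum of the weights of its factors. For $t>0$, we set
$$Z(t)=\sum_{\mbox{\scriptsize monomials }p}\exp(-t\,\mathrm{wt}(p)).$$

\begin{lem}\label{upper}
The number of monomials of weight at most $W$ is at most $\exp(tW)Z(t)$. As $t\rightarrow0$, we have
$$\log Z(t)\sim a\,\zeta(d)\,t^{1-d}.$$
\end{lem}

\begin{proof}
The first assertion is clear. A variable of weight $w$ contributes
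$$-\log(1-\exp(-tw))=\int_{tw}^{\infty}\frac{du}{\exp(u)-1}$$
to $\log Z(t)$. Hence
$$t^{d-1}\log Z(t)=\int_{0}^{\infty}\frac{t^{d-1}\nu(u/t)}{\exp(u)-1}\,du.$$
The function $\nu(u)/u^{d-1}$ is bounded on $(0,\infty)$. The second assertion follows by dominated convergence, since $\int_{0}^{\infty}u^{d-1}(\exp(u)-1)^{-1}du=(d-1)!\,\zeta(d)$.
\end{proof}

Given a large parameter $L$, we will take
\begin{equation}\label{t}
t=\left(\frac{a\,\zeta(d)}{L}\right)^{1/d},\quad\mbox{so that}\quad\log Z(t)\sim tL\quad\mbox{and}\quad d\,tL=c_{d}\,a^{1/d}L^{1-1/d}.
\end{equation}

\begin{lem}\label{lower}
Fix $\eta>0$ and let $t$ be as in (\ref{t}). As $L\rightarrow\infty$, the number of monomials which have weight at most $(d-1+\eta)L$ and at most $\eta L$ factors is at least
$$\exp\bigl((d-\eta+o(1))\,tL\bigr).$$
\end{lem}

\begin{proof}
Choose a monomial $p$ at random with probability $\exp(-t\,\mathrm{wt}(p))/Z(t)$. For a fixed real number $s<1$, Lemma \ref{upper} shows that the expectation of $\exp(st\,\mathrm{wt}(p))$ is
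$$\frac{Z((1-s)t)}{Z(t)}=\exp\bigl(((1-s)^{1-d}-1+o(1))\,tL\bigr).$$
We have $(1-s)^{1-d}-1=(d-1)s+O(s^{2})$ and $tL\rightarrow\infty$. By Markov's inequality with small $s$ of either sign, the probability that $|\mathrm{wt}(p)-(d-1)L|\leq\eta L$ tends to $1$.

In this event, $p$ has at most $\eta L/2$ factors of weight at least $2(d-1+\eta)/\eta$. There are finitely many variables of smaller weight, and the exponent of each has expectation $O(1/t)=o(L)$. So with probability tending to $1$, the monomial $p$ also has at most $\eta L$ factors.

Each such monomial has probability at most $\exp(-(d-1-\eta)tL)/Z(t)$. The assertion follows from (\ref{t}).
\end{proof}

\section{Symmetric powers of ideals}

\subsection{Notation}

In this section, $R$ is the completed local ring of $X$ at $o$. It is reduced of dimension $d\geq2$. Let $I$ be an $\m$-primary ideal and $e=e(I)$.

We use the following standard facts (see \cite{HS}, Chapters 8 and 11). There are $y_{1},\ldots,y_{d}\in I$ such that $I$ is integral over $Q=(y_{1},\ldots,y_{d})$, and then $e(Q)=e$. The ring $R$ is a finite module of rank $e$ over the power series ring
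$$P=\C[[y_{1},\ldots,y_{d}]].$$
We are free to make an invertible $\C$-linear change of the $y_{i}$. Let $\n$ be the maximal ideal of $P$.

For $\alpha\in\N^{d}$, we write $|\alpha|=\sum_{i}\alpha_{i}$. We order $\N^{d}$ by the lexicographic order of $(|\alpha|,\alpha_{1},\ldots,\alpha_{d})$. This order is compatible with addition, and every element has finitely many predecessors.

\subsection{The upper bound}

\begin{prop}\label{up}
We have $\log g_{n}(I)\leq(c_{d}\,e^{1/d}+o(1))\,n^{1-1/d}$.
\end{prop}

\begin{proof}
After a general linear change, $y_{1}$ lies in no associated prime of $\bigoplus_{k}Q^{k}/Q^{k+1}$ other than the maximal graded ideal. Then multiplication by $y_{1}$ on this ring is injective in large degrees. Hence for integers $u\rightarrow\infty$,
\begin{equation}\label{hilb}
\sum_{k=1}^{u}\dim\frac{Q^{k}}{y_{1}Q^{k-1}+Q^{k+1}}=\dim\frac{Q^{u}}{Q^{u+1}}+O(1)\sim e\,\frac{u^{d-1}}{(d-1)!}.
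\end{equation}

The ideals $\sum_{\beta\geq\alpha}y^{\beta}R$ form a multiplicative decreasing filtration of $R$. Let $G=\bigoplus_{\alpha\in\N^{d}}G_{\alpha}$ be the associated graded ring. We have $G_{0}=R/Q$ and $G_{\alpha}=G_{0}y^{\alpha}$. By the choice of the order,
\begin{equation}\label{face}
\sum_{|\alpha|=k,\ \alpha_{1}=0}\dim G_{\alpha}=\dim\frac{Q^{k}}{y_{1}Q^{k-1}+Q^{k+1}}\qquad(k\geq1).
\end{equation}
Let $\m_{G}$ and $I_{G}$ be the graded ideals associated to $\m$ and $I$. Both contain $G_{\alpha}$ for every $\alpha\neq0$.

We first check that $g_{n}(I)\leq g_{n}(I_{G})$. Take $c$ with $Q^{c}\subset\m^{n}I$ and set $M=I/Q^{c}$. By Lemma \ref{dual}, $g_{n}(I)=g_{n}(M)$. The finite dimensional space $S^{n}M$ is filtered, with associated graded $S^{n}\gr M$. The associated graded of the subspace $\sum_{h\in\m}[h]S^{n}M$ contains $\sum_{h\in\m_{G}}[h]S^{n}\gr M$. Hence $g_{n}(M)\leq g_{n}(\gr M)$. Since $\gr M$ is a quotient of $I_{G}$, this is at most $g_{n}(I_{G})$.

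For $1\leq i\leq d$, we set
$$C_{i}=\C y_{i}\oplus\bigoplus_{\alpha_{i}=0}(I_{G})_{\alpha}.$$
Then $C_{i}+\m_{G}y_{i}=I_{G}$. By Lemma \ref{slice}, restriction to $C_{i}$ is injective on $E_{n}(I_{G})$.

We grade $E_{n}(I_{G})$ by $\N^{d}$, giving degree $\alpha$ to the linear forms on $(I_{G})_{\alpha}$. Let $\varphi\neq0$ be an element of degree $\lambda$. Its restriction to $C_{i}$ is a nonzero combination of products of $n$ linear forms whose degrees satisfy $\alpha_{i}\leq1$. Therefore
$$\lambda_{i}\leq n\qquad(1\leq i\leq d).$$

Now we restrict to $C_{1}$, and give a coordinate of degree $\alpha$ the weight $\alpha_{2}+\cdots+\alpha_{d}$. We see that $\dim E_{n}(I_{G})$ is at most the number of monomials on $C_{1}$ with $n$ factors and weight at most $(d-1)n$. There are finitely many coordinates of weight zero. The others have density $e$ by (\ref{hilb}) and (\ref{face}). Hence Lemma \ref{upper} gives
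$$g_{n}(I)\leq n^{O(1)}\exp((d-1)tn)\,Z(t).$$
We conclude by (\ref{t}) with $a=e$ and $L=n$.
\end{proof}

\subsection{The lower bound}

\subsubsection*{Powers of the maximal ideal}

We first construct invariants of the $P$-module $\n^{e}$. For $F\in\n^{e}$, we write $F=\sum_{|\beta|\geq e}F_{\beta}y^{\beta}$. We set
$$\mu=(e,0,\ldots,0),\qquad\mu'=(e-1,1,0,\ldots,0).$$
The coefficient $F_{\mu}$ is invariant under $1+\n$. If $F_{\mu}\neq0$, the Weierstrass preparation theorem gives a unique factorization
\begin{equation}\label{wp}
F=u\cdot\Bigl(y_{1}^{e}+\sum_{\beta_{1}<e,\ |\beta|\geq e}a_{\beta}\,y^{\beta}\Bigr),\qquad u\in P^{\times}.
\end{equation}
The preparation theorem holds over any coefficient ring in which $F_{\mu}$ is invertible. Hence each $a_{\beta}$ is a polynomial in $F_{\mu}^{-1}$ and finitely many coefficients of $F$. By uniqueness, $a_{\beta}$ is unchanged when $F$ is multiplied by a unit. Also by uniqueness, $a_{\beta}$ is homogeneous of degree $\beta-\mu$ if each $F_{\gamma}$ is given the degree $\gamma$. The $a_{\beta}$ are algebraically independent.

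The factor $F_{\mu}^{N}$ is far too small to clear the denominator of each monomial in the $a_{\beta}$ that we will use. The next proposition shows that there are nevertheless many linear combinations without poles.

\begin{prop}\label{poles}
Let $\mca{B}$ be a set of exponents $\beta$ with $\beta_{1}<e$ and $|\beta|>e$. Suppose that the variables $a_{\beta}$, $\beta\in\mca{B}$, with weights $|\beta|-e$, have density $e$. We set
$$V_{N}=\{\psi\in\C[a_{\beta}\mid\beta\in\mca{B}]\mid F_{\mu}^{N}\psi\in E_{N}(\n^{e})\}.$$
Then $\log\dim V_{N}\geq(e\,c_{d}+o(1))\,N^{1-1/d}$.
\end{prop}

\begin{proof}
Fix $0<\epsilon<1$ and set
$$\theta=\frac{\epsilon}{2},\qquad\kappa=\theta\Bigl(1-\frac{1-\epsilon}{1-\theta}\Bigr)>0.$$
Fix $\eta>0$ with $(2e+e^{2})\eta<\kappa$. We set
$$L=(1-\epsilon)eN,\qquad W=(d-1+\eta)L,\qquad b=e\eta L,$$
and take $t$ as in (\ref{t}) with $a=e$. Let $U$ be the span of the monomials in $a_{\beta}$, $\beta\in\mca{B}$, with weight at most $W$ and at most $\eta L$ factors. By Lemma \ref{lower},
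\begin{equation}\label{source}
\log\dim U\geq(d-\eta)\,tL+o(tN).
\end{equation}

Let $\psi\in U$. By the homogeneity of the $a_{\beta}$, the function $F_{\mu}^{N}\psi$ is a combination of Laurent monomials $\prod_{\gamma}F_{\gamma}^{m_{\gamma}}$ with $\sum_{\gamma}m_{\gamma}=N$ and
\begin{equation}\label{ineq}
\sum_{\gamma}m_{\gamma}(|\gamma|-e)\leq W,\qquad\sum_{\gamma}m_{\gamma}(e-\gamma_{1})\leq b.
\end{equation}
Only $m_{\mu}$ can be negative, and it does not affect (\ref{ineq}).

For $k\geq0$, let $U_{k}$ be the space of $\psi\in U$ such that $F_{\mu}^{N+k}\psi$ is a polynomial. These spaces exhaust $U$, and $U_{0}\subset V_{N}$. Let $\n'=\{F\in\n^{e}\mid F_{\mu}=0\}$. This is an ideal of $P$. For $k\geq1$, the restriction of $F_{\mu}^{N+k}\psi$ to $\n'$ defines an injection
$$U_{k}/U_{k-1}\longrightarrow E_{N+k}(\n').$$
Let $C\subset\n'$ be spanned by $y^{\mu'}$ and the monomials in $\n'$ which are not divisible by $y^{\mu'}$. Lemma \ref{slice} applies to $C$ and $f=y^{\mu'}$. Hence $\dim U/U_{0}$ is at most the number of monomials $\prod_{\gamma}F_{\gamma}^{m_{\gamma}}$ on $C$ which have more than $N$ factors and satisfy (\ref{ineq}).

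To count them, we divide the coordinates $F_{\gamma}$ on $C$ into three types:
\begin{enumerate}
\item[(i)] $|\gamma|=e$ and $\gamma\neq\mu$,
\item[(ii)] $|\gamma|>e$ and $\gamma_{1}\leq e-2$,
\item[(iii)] $|\gamma|>e$, $\gamma_{1}\geq e-1$ and $\gamma_{2}=0$.
\end{enumerate}
We set $j(\gamma)=\gamma_{1}-e+1$. We have $j(\gamma)\leq0$ for types (i) and (ii), and $0\leq j(\gamma)\leq2(|\gamma|-e)$ for type (iii). If the monomial has $N'>N$ factors, then (\ref{ineq}) implies
\begin{equation}\label{bias}
N'-b\leq\sum_{\gamma}m_{\gamma}j(\gamma)\leq\sum_{\gamma\mbox{\scriptsize\ of type (iii)}}m_{\gamma}j(\gamma)\leq2W.
\end{equation}
In particular, $N'=O(N)$. So there are $N^{O(1)}$ choices for the exponents of the finitely many variables of type (i).

We give the other variables the new weights
$$|\gamma|-e\quad\mbox{for type (ii)},\qquad|\gamma|-e-\theta j(\gamma)\quad\mbox{for type (iii)}.$$
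They are positive since $\theta<1/2$. Each of the $e-1$ values of $\gamma_{1}$ in type (ii) contributes density $1$. The variables of type (iii) are indexed by all but finitely many $(j,\gamma_{3},\ldots,\gamma_{d})\in\N^{d-1}$, and have weights $(1-\theta)j+\gamma_{3}+\cdots+\gamma_{d}-1$. They contribute density $1/(1-\theta)$. Thus the total density is $e+\theta/(1-\theta)$.

By (\ref{ineq}) and (\ref{bias}), the part of our monomial in these variables has new weight at most $W-\theta(N-b)$. Note that $\zeta(d)t^{1-d}=tL/e=(1-\epsilon)tN$ and $\theta b\leq e^{2}\eta N$. Hence Lemma \ref{upper} gives
\begin{align*}
\log\dim U/U_{0}&\leq t\bigl(W-\theta(N-b)\bigr)+tL+\frac{\theta(1-\epsilon)}{1-\theta}\,tN+o(tN)\\
&\leq(d+\eta)\,tL-(\kappa-e^{2}\eta)\,tN+o(tN).
\end{align*}
By the choice of $\eta$, we have $2\eta L\leq2e\eta N<(\kappa-e^{2}\eta)N$. Comparing with (\ref{source}), we get $\dim U/U_{0}=o(\dim U)$. Therefore
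$$\log\dim V_{N}\geq(d-\eta+o(1))\,tL.$$
By (\ref{t}), $d\,tL=e\,c_{d}\,((1-\epsilon)N)^{1-1/d}$. It remains to let $\eta$ and then $\epsilon$ tend to zero.
\end{proof}

\subsubsection*{The general case}

Let $K$ be the fraction field of $P$. Since $R$ is reduced, $R\otimes_{P}K$ is an \'etale $K$-algebra of dimension $e$. Let $\sigma_{1},\ldots,\sigma_{e}$ be its homomorphisms to an algebraic closure $\bar{K}$. For $f\in R$, we set
$$\chi_{f}(z)=\prod_{i=1}^{e}(z-\sigma_{i}f),\qquad\Nm(f)=\prod_{i=1}^{e}\sigma_{i}f.$$
Since $P$ is normal, we have $\chi_{f}\in P[z]$ and $\Nm(f)\in P$.

\begin{lem}\label{norm}
We have $\Nm(I)\subset\n^{e}$. Composition with $\Nm$ maps $E_{N}(\n^{e})$ to $E_{eN}(I)$.
\end{lem}

\begin{proof}
Extend the $\n$-adic valuation $v$ to $\bar{K}$. It is nonnegative on $\sigma_{i}R$. An element $f\in I$ is integral over $\n R$, so $v(\sigma_{i}f)\geq1$ for each $i$. This proves the first assertion.

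Let $r_{1},\ldots,r_{s}$ generate $R$ as a $P$-module. Then $\Nm(\sum_{a}p_{a}r_{a})$ is a form of degree $e$ in $p_{1},\ldots,p_{s}$. Its coefficients lie in $K$ and are integral over $P$, so they lie in $P$. It follows that $\Nm$ induces a homogeneous polynomial map $R/\n^{c}R\rightarrow P/\n^{c}$ of degree $e$ for every $c$. For $c=1$, it restricts to a character of a unipotent group on $1+\m$, and this character is trivial. Hence $\Nm(1+\m)\subset1+\n$. The second assertion follows from the multiplicativity of $\Nm$.
\end{proof}

This map need not be injective. The next lemma shows that it is injective on polynomials in almost all of the $a_{\beta}$.

\begin{lem}\label{indep}
After a linear change of the $y_{i}$, there is a set $\mca{B}$ as in Proposition \ref{poles} such that the rational functions $a_{\beta}\circ\Nm$, $\beta\in\mca{B}$, on $I$ are algebraically independent.
\end{lem}

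\begin{proof}
Multiplying a primitive element of $R\otimes_{P}K$ by a suitable element of $\n$, we find $h\in I$ such that the discriminant $\Delta\in P$ of $\chi_{h}$ is nonzero. We may assume that $y_{1}$ does not divide $\Delta$. For $s\in\C^{\times}$, we set
$$f=y_{1}-sh\in I,\qquad F=\Nm(f)=\chi_{sh}(y_{1}),\qquad F'=\frac{d\chi_{sh}}{dz}(y_{1}).$$
A common prime factor of $F$ and $F'$ divides $\Delta$. Now $F$ is a polynomial in $s$ with constant term $y_{1}^{e}$. So for all but finitely many $s$, no prime factor of $\Delta$ divides $F$, and $F_{\mu}\neq0$. We fix such an $s$. Then $F$ and $F'$ are coprime.

Let $P'=\C[[y_{2},\ldots,y_{d}]]$. The ring $P/(F)$ is free over $P'$ with basis $1,y_{1},\ldots,y_{1}^{e-1}$. Multiplication by $F'$ on it is injective. Its determinant is therefore a nonzero element of $P'\cap(F,F')$. Let $\delta$ be the product of this determinant and $y_{2}^{e+1}$.

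The derivative of $\Nm$ at $f$ in a direction $p\in\n\subset I$ is $pF'$. We differentiate (\ref{wp}) in the same direction. We find that the derivative of $\sum_{\beta}a_{\beta}y^{\beta}$ is the unique polynomial of degree less than $e$ in $y_{1}$ which is congruent to $u^{-1}pF'$ modulo $F$. By the choice of $\delta$, each of the elements
$$\delta\,y^{\alpha}\qquad(\alpha\in\N^{d},\ \alpha_{1}<e)$$
occurs as such a derivative.

Let $\alpha^{0}$ be the smallest exponent occurring in $\delta$. We have $\alpha^{0}_{1}=0$ and $|\alpha^{0}|>e$. We set
$$\mca{B}=\{\alpha^{0}+\alpha\mid\alpha\in\N^{d},\ \alpha_{1}<e\}.$$
This set has density $e$. The coefficient of $y^{\alpha^{0}+\alpha'}$ in $\delta y^{\alpha}$ is zero for $\alpha'<\alpha$ and nonzero for $\alpha'=\alpha$. Hence the differentials at $f$ of the functions $a_{\beta}\circ\Nm$, $\beta\in\mca{B}$, are linearly independent. This implies the lemma.
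\end{proof}

\begin{thm}\label{ideal}
We have $\log g_{n}(I)\sim c_{d}\,e(I)^{1/d}\,n^{1-1/d}$.
\end{thm}

\begin{proof}
The upper bound is Proposition \ref{up}. Take $\mca{B}$ as in Lemma \ref{indep}. By Lemma \ref{norm} and Lemma \ref{indep}, the map $\psi\mapsto(F_{\mu}^{N}\psi)\circ\Nm$ embeds $V_{N}$ in $E_{eN}(I)$. We take $N=\lfloor n/e\rfloor$. Then Lemma \ref{dual} and Proposition \ref{poles} give
$$\log g_{n}(I)\geq\log\dim V_{N}\geq(e\,c_{d}+o(1))\,(n/e)^{1-1/d}=(c_{d}\,e^{1/d}+o(1))\,n^{1-1/d}.\qedhere$$
\end{proof}

\section{Syzygies}

\subsection{Notation}

We may assume that $X$ is affine. From now on, $R=\C[X]$ and $\m$ is the ideal of $o$. Thus $A_{n}=\C[\Sym^{n}X]$, and $\m_{n}$ is the ideal of $n\cdot o$. We have $\dim R/\m^{n}=O(n^{d})$.

We recall the basic properties of Betti numbers. The series $\sum_{i}\dim\Tor_{i}^{T}(\mca{O},\C)z^{i}$ for a minimal embedding depends only on the completion of $\mca{O}$, and it is multiplicative for products of germs. If the ambient smooth variety has $r$ dimensions more than necessary, the series is multiplied by $(1+z)^{r}$. The first Betti number is the dimension of the first homology of the naive cotangent complex at the point, which can be computed from any presentation by a polynomial ring. So in the notation of Lemma \ref{pres},
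\begin{equation}\label{beta1}
\beta_{1}(n)=\dim\ker\bigl(J_{n}/\mf{M}J_{n}\longrightarrow\mf{M}/\mf{M}^{2}\bigr).
\end{equation}

\subsection{Comparison with generators of ideals}

\begin{prop}\label{betaup}
We have $\beta_{1}(n)=O\bigl(n^{d}g_{n}(\m)+n^{2d}\bigr)$.
\end{prop}

\begin{proof}
The inclusion $A_{n}\subset A_{n-1}\otimes R$ extends to an $R$-algebra homomorphism $A_{n}\otimes R\rightarrow A_{n-1}\otimes R$. It is surjective by Lemma \ref{pres}. Its kernel $\mca{I}$ consists of the functions $\xi(p_{1},\ldots,p_{n};p)$ which vanish whenever $p$ is one of the $p_{a}$. We consider the finitely generated $R$-module
$$H=\mca{I}/\m_{n}\mca{I}.$$
Since $A_{n-1}\otimes R$ is free over $R$, the quotient $\mca{I}/\m\mca{I}$ is the kernel of the map $A_{n}\rightarrow A_{n-1}$ which sets $p_{n}=o$. This kernel is $S^{n}\m$. Hence
$$\dim H/\m H=g_{n}(\m).$$

Evaluation at $n\cdot o$ gives an $R$-linear map $\rho:H\rightarrow R$. Let $\mf{a}$ be its image and $H_{0}$ its kernel. For $h\in\m$, the function $\xi_{h}=\prod_{a}(h(p)-h(p_{a}))$ belongs to $\mca{I}$, and $\rho(\xi_{h})=h^{n}$. Thus $\m^{n}\subset\mf{a}$. Filtering $R/\mf{a}$ by copies of $\C$, we obtain
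\begin{equation}\label{tora}
\dim\Tor_{1}^{R}(\mf{a},\C)=\dim\Tor_{2}^{R}(R/\mf{a},\C)=O(n^{d}).
\end{equation}
It follows that $\dim H_{0}/\m H_{0}\leq g_{n}(\m)+O(n^{d})$. For $\xi,\xi'\in\mca{I}$, we have
$$\rho(\xi')\xi\equiv\xi\xi'\equiv\rho(\xi)\xi'\mod\m_{n}\mca{I}.$$
So $H_{0}$ is annihilated by $\mf{a}$, and hence by $\m^{n}$. Therefore
\begin{equation}\label{tors}
\dim H_{0}=O\bigl(n^{d}g_{n}(\m)+n^{2d}\bigr).
\end{equation}

Next we define a linear map
$$\tau:\m\otimes_{R}H\longrightarrow J_{n}/\mf{M}J_{n}.$$
Given $\xi\in\mca{I}$, choose a lift $\sum_{k}\lambda_{k}\otimes r_{k}\in\Lambda\otimes R$ and set $\tau(h\otimes\xi)=\sum_{k}\lambda_{k}t_{hr_{k}}$. This element lies in $J_{n}$, since its image in $A_{n}$ is $\sum_{a}h(p_{a})\xi(p_{1},\ldots,p_{n};p_{a})=0$. Changing the lift, or changing $\xi$ by an element of $\m_{n}\mca{I}$, changes it by an element of $\mf{M}J_{n}$. So $\tau$ is well defined.

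By (\ref{newton}), we have $\tau(h\otimes\xi_{h})=\pm(n+1)\varepsilon_{n+1}(h)$. Hence $\tau$ is surjective by Lemma \ref{pres}. Its composite with the map to $\mf{M}/\mf{M}^{2}=\m$ is $h\otimes\xi\mapsto h\rho(\xi)$. By (\ref{beta1}), $\beta_{1}(n)$ is at most the dimension of the kernel of
$$\m\otimes_{R}H\longrightarrow\m\otimes_{R}\mf{a}\longrightarrow\mf{a}.$$
This is at most $\dim(\m\otimes_{R}H_{0})+\dim\Tor_{1}^{R}(\mf{a},\C)$. The assertion follows from (\ref{tora}) and (\ref{tors}).
\end{proof}

\begin{lem}\label{semi}
If $0\leq j\leq i$ and $n'\geq n+2(i-j)$, then $\beta_{j}(n)\leq\beta_{i}(n')$.
\end{lem}

\begin{proof}
A minimal free resolution at $n'\cdot o$ remains a resolution on a Zariski neighborhood. Hence the $i$-th Betti number at any point of this neighborhood is at most $\beta_{i}(n')$. The neighborhood contains a cycle
$$n\cdot o+2p_{1}+\cdots+2p_{i-j}+q_{1}+\cdots+q_{r},$$
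where the $p_{a}$ and $q_{a}$ are distinct general points of a $d$-dimensional component of $X$ through $o$. At this cycle, $\Sym^{n'}X$ is formally the product of the germ of $\Sym^{n}X$ at $n\cdot o$, a smooth germ, and $i-j$ copies of the germ of $\Sym^{2}\C^{d}$ at the origin. The last germ is singular since $d\geq2$, so its first Betti number is positive. The assertion follows by multiplicativity.
\end{proof}

\begin{prop}\label{betalow}
Let $I$ be an $\m$-primary ideal and fix $i\geq\dim R/I$. Then
$$g_{n}(I)\leq n^{O(1)}\,\beta_{i}(n+2i).$$
\end{prop}

\begin{proof}
We take the $\mf{S}_{n}$-invariants of the $n$-th tensor power of the complex $R\rightarrow R/I$. For $n\geq i$, this gives an exact sequence of $A_{n}$-modules
$$0\rightarrow S^{n}I\rightarrow D^{0}\rightarrow D^{1}\rightarrow\cdots\rightarrow D^{i}\rightarrow0,\qquad D^{k}=A_{n-k}\otimes{\textstyle\bigwedge^{k}}(R/I).$$
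We localize at $\m_{n}$, and let $T$ be the local ring of a minimal ambient space of $\Sym^{n}X$. Then
$$g_{n}(I)\leq\sum_{k=0}^{i}\dim\Tor_{k}^{T}(D^{k},\C).$$
The elements of $\m$ act on $\bigwedge^{k}(R/I)$ by commuting nilpotent derivations. Hence $D^{k}$ has a filtration with at most $2^{i}$ subquotients, each isomorphic to the quotient ring $A_{n-k}$ of $A_{n}$. By Lemma \ref{pres}, the Krull dimension of $T$ is $O(n^{d})$. Therefore
$$\dim\Tor_{k}^{T}(A_{n-k},\C)\leq n^{O(1)}\max_{j\leq k}\beta_{j}(n-k).$$
By Lemma \ref{semi}, each $\beta_{j}(n-k)$ here is at most $\beta_{i}(n+2i)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Let $X$ have dimension $d\geq2$ at $o$. For every $\m$-primary ideal $I$ and every $i\geq\dim R/I$, we have
$$\log\beta_{i}(n)\geq\bigl(c_{d}\,e(I)^{1/d}+o(1)\bigr)\,n^{1-1/d}.$$
Moreover,
$$\log\beta_{1}(n)\sim c_{d}\,e(\m)^{1/d}\,n^{1-1/d}.$$
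\end{thm}

\begin{proof}
Since $d\geq2$, we have $\log n=o(n^{1-1/d})$. So the first assertion follows from Proposition \ref{betalow} and Theorem \ref{ideal}. For $I=\m$ and $i=1$, it gives the lower bound in the second assertion. The upper bound follows from Proposition \ref{betaup} and Theorem \ref{ideal}.
\end{proof}

\begin{rem}
For $X=\C^{d}$, the minimal relations form a representation of $GL_{d}(\C)$, and one may list only the highest weight vectors, as is done for $n=3$ in \cite{DP}. By Theorem \ref{dom} and Weyl's dimension formula, each irreducible summand has dimension at most $n^{O(1)}$. Hence the number of highest weight vectors in such a list is also $\exp((c_{d}+o(1))n^{1-1/d})$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CM} E. Carlsson and A. Mellit. A proof of the shuffle conjecture. {\it J. Amer. Math. Soc.} 31 (2018), 661--697.

\bibitem{Dal} J. Dalbec. Multisymmetric functions. {\it Beitr\"age Algebra Geom.} 40 (1999), 27--51.

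\bibitem{Dem} J.-P. Demailly. Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture. {\it Pure Appl. Math. Q.} 7 (2011), 1165--1207.

\bibitem{Der} H. Derksen. Degree bounds for syzygies of invariants. {\it Adv. Math.} 185 (2004), 207--214.

\bibitem{Dom} M. Domokos. Vector invariants of a class of pseudo-reflection groups and multisymmetric syzygies. {\it J. Lie Theory} 19 (2009), 507--525.

\bibitem{DP} M. Domokos and A. Pusk\'as. Multisymmetric polynomials in dimension three. {\it J. Algebra} 356 (2012), 283--303.

\bibitem{Dot} V. Dotsenko. Twisted logarithmic de Rham complexes and the rational hit conjecture. arXiv:2610.26028.

\bibitem{EGNT} F. Eshmatov, X. Garc\'ia-Mart\'inez, Z. Normatov, and R. Turdibaev. On the coordinate rings of Calogero--Moser spaces and the invariant commuting variety of a pair of matrices. arXiv:2307.06098.

\bibitem{FF} B. Feigin and D. Fuchs. Homology of the Lie algebra of vector fields on the line. {\it Funct. Anal. Appl.} 14 (1980), 201--212.

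\bibitem{FL} B. Feigin and S. Loktev. Multi-dimensional Weyl modules and symmetric functions. {\it Comm. Math. Phys.} 251 (2004), 427--445.

\bibitem{Fri} B. Fristedt. The structure of random partitions of large integers. {\it Trans. Amer. Math. Soc.} 337 (1993), 703--735.

\bibitem{Hai} M. Haiman. Vanishing theorems and character formulas for the Hilbert scheme of points in the plane. {\it Invent. Math.} 149 (2002), 371--407.

\bibitem{Hik} T. Hikita. Affine Springer fibers of type $A$ and combinatorics of diagonal coinvariants. {\it Adv. Math.} 263 (2014), 88--122.

\bibitem{HS} C. Huneke and I. Swanson. {\it Integral closure of ideals, rings, and modules.} Cambridge University Press, 2006.

\bibitem{Jun} F. Junker. \"Uber symmetrische Functionen von mehreren Reihen von Ver\"anderlichen. {\it Math. Ann.} 43 (1893), 225--270.

\bibitem{Mei} G. Meinardus. Asymptotische Aussagen \"uber Partitionen. {\it Math. Z.} 59 (1954), 388--398.

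\bibitem{Nee} A. Neeman. Zero cycles in $\mathbb{P}^{n}$. {\it Adv. Math.} 89 (1991), 217--227.

\bibitem{Vac} F. Vaccarino. The ring of multisymmetric functions. {\it Ann. Inst. Fourier} 55 (2005), 717--731.

\end{thebibliography}

\end{document}
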